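\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\stmt}[1]{\par\vspace*{2mm}\noindent{\bf #1}\par\nopagebreak}
\newcommand{\pf}{\par\vspace*{1mm}\noindent{\bf Proof.}\ }
\newcommand{\fin}{\par q.e.d.\par\vspace*{2mm}}
\begin{document}

\begin{center}
{\bf\Large Killing tensors of all ranks and Einstein's equations\\ for dual metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two metrics are dual if the inverse of each is a Killing tensor of the other. We prove that on a compact Riemannian manifold the members of a pencil of dual metrics have exactly the same Killing tensors of any given rank, apart from a discrete set of members. On such a manifold two dual Einstein metrics have the same connection unless both Einstein constants are positive. We also find all duals of the rotating Kerr--Newman black hole, together with their Killing tensors of every rank. They all have the same algebra of Killing tensors, and only the constant multiples of the Kerr--Newman metric have a Killing--Yano tensor of rank two.
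\end{abstract}

\section{Introduction}

A symmetric contravariant tensor of rank $d$ can be viewed as a function $F$ on phase space which is a homogeneous polynomial of degree $d$ in the momenta. It is a Killing tensor of $g$ when $\{H,F\}=0$, where $H=g^{\mu\nu}p_\mu p_\nu$. Following Rietdijk and van Holten \cite{RH}, we call two metrics $g$ and $\hat g$ {\em dual} if $\{H,\hat H\}=0$. We call the duality {\em trivial} if they have the same Levi-Civita connection. Killing tensors of different metrics will always be compared with their indices up.

Baleanu \cite{B} asked which symmetries a metric shares with its dual. He gave conditions under which a given Killing vector or Killing--Yano tensor is shared, and asserted that the dual of a vacuum metric is not Einstein. For one dual of the Kerr--Newman metric he found that the two Killing vectors survive, and reported that there is no Killing--Yano tensor of rank two or three. (The general formulas in \cite{B} use the covariant Killing tensor as the second metric. We keep the definition of \cite{RH}.)

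Later work treated particular families: Taub--NUT \cite{BC}, separable coordinates in flat space \cite{Hi}, and radiative space-times \cite{BB}. Complete lists of Killing tensors are known in few cases. For the extreme Kerr metric, Vollmer \cite{V} counted by computer algebra the stationary axisymmetric ones of rank at most four. For bi-invariant metrics on the classical groups, rank two was settled recently \cite{MNN}.

The conditions of \cite{B} must be tested on one tensor at a time, and they do not say whether the dual has new symmetries of its own. Here we compare the full spaces of symmetries and obtain three results.
\begin{enumerate}
\item On a compact Riemannian manifold, all but countably many members of a pencil of dual metrics have the same Killing tensors in every rank (Proposition 1).
\item The assertion about Einstein's equations is false in general, even for Minkowski space. It is true for non-trivial dualities between compact Riemannian metrics, where it extends to negative Einstein constant but not to positive (Proposition 3 and Section 3.2).
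\item For the Kerr--Newman black hole we determine all duals, their Killing tensors of all ranks, and their Killing--Yano tensors, without any genericity or invariance assumption (Propositions 4 and 5).
\end{enumerate}

Section 2 contains the general results. Section 3 treats the Kerr--Newman geometry and gives examples which show that the hypotheses of Section 2 are needed. Section 4 concludes.

\section{Symmetries and curvature of dual metrics}

Manifolds are connected, without boundary, and of dimension $n\ge2$. We use the following standard prolongation result \cite{W,S}.

\begin{quote}
(P) Killing tensors of a given rank, and likewise Killing--Yano tensors, correspond bijectively to the parallel sections of a linear connection on a tensor bundle of finite rank. The coefficients of this connection are polynomials in $g$, $g^{-1}$ and their derivatives.
\end{quote}

Let $K$ be a Killing tensor of rank two of $g$. The functions $H_\tau=H+\tau K$ commute with each other, so the corresponding metrics $g_\tau$ form a pencil of mutually dual metrics. Every dual pair lies in such a pencil, with $K=\hat H-H$. Let ${\cal K}_d(\tau)$ be the space of Killing tensors of rank $d$ of $g_\tau$. It contains
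\[
{\cal C}_d=\{F\text{ of rank }d:\ \{H,F\}=\{K,F\}=0\}.
\]

\stmt{Proposition 1}
{\it Let $(N,g)$ be compact and Riemannian, and let $I$ be the open interval on which $H_\tau$ is positive definite. For every $d$, the set
\[
\Sigma_d=\{\tau\in I:\ {\cal K}_d(\tau)\ne{\cal C}_d\}
\]
has no accumulation point in $I$. If $g$ is real analytic and $\pi_1(N)$ is finite, then $\Sigma_d$ is finite.}

\pf
On polynomials in the momenta put
\[
\langle F,G\rangle=\int_{T^*N}FG\,e^{-H}\,dx\,dp .
\]
The operators ${\cal L}_\tau=\{H_\tau,\cdot\,\}$ commute. They are skew-symmetric, because their flows preserve $H$ and the Liouville measure. Let $F\in{\cal K}_d(\tau)$ and $G\in{\cal K}_d(\sigma)$. Then
\begin{equation}\label{orth}
-(\sigma-\tau)^2\langle\{K,F\},\{K,G\}\rangle
=\langle{\cal L}_\sigma F,{\cal L}_\tau G\rangle
=-\langle F,{\cal L}_\tau{\cal L}_\sigma G\rangle=0 .
\end{equation}

Suppose that $\tau_k\in\Sigma_d$ converge to $\tau\in I$, with $\tau_k\neq\tau$. Choose $F_k\in{\cal K}_d(\tau_k)$ orthogonal to ${\cal C}_d$, and normalize it so that its parallel section in (P) has unit length at a fixed point. The connections converge smoothly. Hence a subsequence of $F_k$ converges smoothly to a non-zero $F\in{\cal K}_d(\tau)$ orthogonal to ${\cal C}_d$. By (\ref{orth}), $\{K,F_k\}$ is orthogonal to $\{K,F\}$, and in the limit $\{K,F\}=0$. Thus $F\in{\cal C}_d$, a contradiction.

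For the last statement we may pass to the universal cover, which is compact. On a simply connected manifold, the parallel sections of an analytic connection correspond to the common kernel, at one point, of the curvature and all its covariant derivatives \cite{KN}. By (P) these are linear equations with coefficients rational in $\tau$, so their rank is constant outside a finite set. The same is then true of $\dim{\cal K}_d(\tau)$, and by the first part the constant value is $\dim{\cal C}_d$.
\fin

{\sl Remarks}

i) The orthogonality (\ref{orth}) is modelled on the spectral argument by which Pugh and Shub \cite{PS} showed that almost all elements of an ergodic $\R^k$-action are ergodic.

ii) If $\tau\notin\Sigma_2$, the square of every Killing--Yano tensor of $g_\tau$ is a Killing tensor of the whole pencil.

iii) A left-invariant metric on a compact group is dual to a bi-invariant one. For a bi-invariant metric on $SU(k)$, $Sp(k)$ or $SO(k)$, every Killing tensor of rank two is a quadratic form in left- and right-invariant vector fields \cite{MNN}. Proposition 1 extends this to all but finitely many members of every pencil of left-invariant metrics through the bi-invariant one.

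\vspace*{2mm}
We turn to the curvature. Let $D$ be the covariant derivative, $D^2$ the Laplacian and $dv$ the volume element. Fix a positive density $m$, write $m=e^{-\psi}dv$, and consider Perelman's weighted scalar curvature \cite{P}
\[
R^m(g)=R+2D^2\psi-|D\psi|^2 .
\]
Second variations of its integral in general directions are studied in \cite{Pa}, and Weitzenb\"ock formulas for Killing tensors in \cite{HMS}. Along a pencil of dual metrics there is a pointwise formula with no curvature term.

\stmt{Proposition 2}
{\it In any signature and for any fixed $m$,
\begin{equation}\label{conc}
\frac{\partial^2}{\partial\tau^2}R^m(g_\tau)=-D_\lambda K_{\mu\nu}\,D^\lambda K^{\mu\nu},
\end{equation}
where $D$ and the lowering of indices refer to $g_\tau$.}

\pf
Replacing $m$ by $e^{-w}m$ adds $2\,{\rm div}_m(g^{-1}dw)-g^{-1}(dw,dw)$ to $R^m$. This is linear in $g^{-1}$, so the left side of (\ref{conc}) does not depend on $m$. We may therefore take $m=dx$ in any coordinate system. Then $\Gamma^\nu_{\mu\nu}=\partial_\mu\psi$, and
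\[
R_{\mu\nu}+D_\mu D_\nu\psi=\partial_\lambda\Gamma^\lambda_{\mu\nu}-\Gamma^\lambda_{\mu\sigma}\Gamma^\sigma_{\nu\lambda},
\qquad
D^2\psi-|D\psi|^2=\partial_\mu(g^{\mu\nu}\partial_\nu\psi).
\]
Add the trace of the first equation to the second, and use
$\partial_\lambda g^{\mu\nu}=-\Gamma^\mu_{\lambda\sigma}g^{\sigma\nu}-\Gamma^\nu_{\lambda\sigma}g^{\mu\sigma}$. The result is
\[
R^m=-\partial_\mu\partial_\nu g^{\mu\nu}+g^{\mu\nu}\Gamma^\lambda_{\mu\sigma}\Gamma^\sigma_{\nu\lambda}.
\]
Along the pencil the first term is affine in $\tau$. At the centre of normal coordinates for a given $g_\tau$, the second derivative is therefore $2g^{\mu\nu}\dot\Gamma^\lambda_{\mu\sigma}\dot\Gamma^\sigma_{\nu\lambda}$. Now $\dot g_{\mu\nu}=-K_{\mu\nu}$, and $K$ is a Killing tensor of $g_\tau$, so
\[
\dot\Gamma^\lambda_{\mu\nu}=-\tfrac12\left(D_\mu K^\lambda_\nu+D_\nu K^\lambda_\mu-D^\lambda K_{\mu\nu}\right)=D^\lambda K_{\mu\nu}.
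\]
Contracting the Killing equation with $D^\lambda K^{\mu\nu}$ gives
$2D^\lambda K^{\mu\nu}D_\mu K_{\nu\lambda}=-D^\lambda K^{\mu\nu}D_\lambda K_{\mu\nu}$. This proves (\ref{conc}).
\fin

\stmt{Proposition 3}
{\it Let $g$ and $\hat g$ be dual Riemannian metrics on a compact manifold.

(a) With $dv$ the volume element of $g$,
\begin{equation}\label{ineq}
\int\hat R\,dv\le\int\hat g^{\mu\nu}R_{\mu\nu}\,dv ,
\end{equation}
and equality holds if and only if the duality is trivial.

(b) If $R_{\mu\nu}=-g_{\mu\nu}$ and $\hat R\ge-n$, then ${\rm Vol}(\hat g)\ge{\rm Vol}(g)$, with equality only for $\hat g=g$.

(c) If both metrics are Einstein and the duality is non-trivial, then both Einstein constants are positive. In particular, no non-trivial Riemannian dual of a Ricci-flat $g$ is Einstein.

(d) If the duality is non-trivial, only finitely many Riemannian members of the pencil through $g$ and $\hat g$ are Einstein.}

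\pf
(a) Take $K=\hat H-H$ and $m=dv$, and put $\Phi(\tau)=\int R^m(g_\tau)\,m$. Let $u$ be the trace of $K$ with respect to $g_\tau$. The trace of the Killing equation is $2D^\mu K_{\mu\nu}=-D_\nu u$, so the usual first variation of the scalar curvature becomes
\begin{equation}\label{first}
\dot R=K^{\mu\nu}R_{\mu\nu}-D_\mu D_\nu K^{\mu\nu}+D^2u=K^{\mu\nu}R_{\mu\nu}+\tfrac32D^2u .
\end{equation}
Since $\psi=0$ at $\tau=0$, we get $\Phi(0)+\Phi'(0)=\int\hat g^{\mu\nu}R_{\mu\nu}\,dv$. Integration by parts gives $\Phi(1)=\int(\hat R+|d\psi|^2_{\hat g})\,dv$. By (\ref{conc}), $\Phi(1)\le\Phi(0)+\Phi'(0)$, and the inequality is strict unless $K$ is parallel. If $K$ is parallel, the connections agree, hence so do the Ricci tensors, and (\ref{ineq}) is an equality.

(b) Let $\mu_i>0$ be the eigenvalues of $\hat g^{\mu\lambda}g_{\lambda\nu}$, and $\bar\mu$ their arithmetic mean. By (\ref{ineq}), the average of $\bar\mu$ with respect to $dv$ is at most $1$. The arithmetic-geometric mean inequality and Jensen's inequality give
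\[
{\rm Vol}(\hat g)=\int\Big(\prod\mu_i\Big)^{-1/2}dv\ \ge\int\bar\mu^{-n/2}\,dv\ \ge{\rm Vol}(g).
\]
Equality forces all $\mu_i=1$.

(c) Let the constants be $\Lambda$ and $\hat\Lambda$, and suppose $\Lambda\le0$. Then (a) gives $\hat\Lambda<0$, and (a) with the metrics exchanged gives $\Lambda<0$. Constant rescalings preserve duality and connections, so we may assume $\Lambda=\hat\Lambda=-1$. Applying (b) in both directions gives $\hat g=g$, a contradiction.

(d) At each point the Ricci tensor of $g_\tau$ is rational in $\tau$. So if infinitely many members are Einstein, all of them are. The constant $\Lambda(\tau)$ is then a rational function, and it is positive on $I$ by (c). By (\ref{first}), the function $w=u-n\dot\Lambda/\Lambda$ satisfies $-D^2w=\frac23\Lambda w$. Lichnerowicz's estimate says that the non-zero eigenvalues of $-D^2$ are at least $n\Lambda/(n-1)$, so $w=0$. Since $u=\partial_\tau\log\det(1+\tau K)$, we get
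\[
\Lambda(\tau)^n=\Lambda(0)^n\det(1+\tau K).
\]
The right side is a polynomial of degree at most $n$. Hence $\Lambda(\tau)=\Lambda(0)(1+c\tau)$ for a constant $c$, and all eigenvalues of $K$ equal $c$. Thus $K=cH$ and the duality is trivial.
\fin

\section{Examples}
\subsection{Kerr--Newman geometry}

Let $M>0$, $a>0$ and $a^2+Q^2\le M^2$. In Boyer--Lindquist coordinates put
\[
y=a\cos\theta,\quad \rho^2=r^2+y^2,\quad \Delta=r^2-2Mr+a^2+Q^2,\quad \Xi=a^2-y^2 .
\]
The exterior region is ${\cal D}=\R\times(r_+,\infty)\times S^2$, where $r_+$ is the largest root of $\Delta$. Write $e=p_t$, $j=p_\varphi$, $\ell=ae+j$, and
\[
U=\Delta p_r^2-\frac{(r^2e+a\ell)^2}{\Delta},\qquad V=\Xi p_y^2+\frac{(a\ell-y^2e)^2}{\Xi}.
\]
The Hamiltonian of the Kerr--Newman metric $g$ and Carter's integral \cite{C} are
\[
H=\frac{U+V}{\rho^2},\qquad C=\frac{r^2V-y^2U}{\rho^2}.
\]
The functions $e,j,H,C$ are analytic on $T^*{\cal D}$ and commute. For constants $\alpha,\beta$ and a quadratic form $q$ with constant coefficients, put $A=\alpha-\beta y^2$, $B=\alpha+\beta r^2$ and
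\begin{equation}\label{dual}
\hat H=\alpha H+\beta C+q(e,\ell)=\frac{AU+BV}{\rho^2}+q(e,\ell).
\end{equation}
The dual introduced in \cite{RH} is $\hat H=C$.

\stmt{Proposition 4}
{\it On any connected open subset of ${\cal D}$, the duals of $g$ are exactly the non-degenerate Hamiltonians (\ref{dual}). For each of them, including $g$ itself, the algebra of all Killing tensors is the polynomial algebra $\R[e,j,H,C]$.}

\pf
It is enough to find the Killing tensors of (\ref{dual}), since the case $\hat H=H$ then gives the list of duals. Non-degeneracy implies $(\alpha,\beta)\ne(0,0)$. We extend a given Killing tensor to ${\cal D}$ and then apply Poincar\'e's non-resonance argument near the circular orbits.

{\sl Step 1. Every local Killing tensor extends analytically to ${\cal D}$.}

Local Killing tensors are analytic by (P). For $P\in{\cal D}$, let ${\cal S}_P$ be the space of germs at $P$ of analytic tensors of rank $d$ commuting with $\hat H$. We allow $\hat H$ to be degenerate at $P$.

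Suppose a trajectory of $\hat H$ leads from a covector at $P$ to a covector at $P'$. Transporting $F\in{\cal S}_P$ with the flow continues it analytically along this trajectory in phase space. The vanishing of the momentum derivatives of order $d+1$ persists under continuation, and so does Euler's identity. We thus obtain an element of ${\cal S}_{P'}$. The process is reversible, so $\dim{\cal S}_P=\dim{\cal S}_{P'}$. Translations in $t$ and $\varphi$ also preserve this dimension.

For $e=j=0$ the motion in $(r,\theta)$ is governed by $(A\Delta p_r^2+Bp_\theta^2)/\rho^2$. Where $AB\neq0$ this is a geodesic flow, and it joins nearby points. The functions $A(\theta)$ and $B(r)$ have finitely many zeros, and they never vanish together because $B-A=\beta\rho^2$. Through a point with $B=0$ there is therefore a trajectory with $\dot r\ne0$. Through any other point, on the axis or not, there is one with $\dot\theta\neq0$. Hence $\dim{\cal S}_P$ is constant on ${\cal D}$, and it is finite by (P).

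By the identity theorem, a basis of ${\cal S}_P$ remains independent at nearby points, so it is a basis there too. The germs thus form a locally constant sheaf. Since ${\cal D}$ is simply connected, every germ extends to ${\cal D}$.

{\sl Step 2. The frequencies of $\hat H$ are linearly independent.}

Put $\eta=C-\ell^2$ and $\omega^2=\ell^2-2ae\ell-a^2H$. From $U=r^2H-C$ and $V=y^2H+C$ we get
\begin{equation}\label{sep}
\begin{aligned}
\Delta^2p_r^2&=X(r):=(r^2e+a\ell)^2+\Delta\,(r^2H-\ell^2-\eta),\\
\Xi^2p_y^2&=Y(y):=a^2\eta-(\omega^2+\eta)y^2-(e^2+H)y^4 .
\end{aligned}
\end{equation}
For $\eta=0$,
\begin{equation}\label{X0}
X=(e^2+H)r^4-2MHr^3+(Q^2H-\omega^2)r^2+2M\ell^2r-Q^2\ell^2 .
\end{equation}
After a rescaling of the momenta, the known circular equatorial orbits \cite{BPT,DK} form a curve which is polynomial in a parameter $s$:
\begin{equation}\label{circ}
\begin{gathered}
r=(s^2+Q^2)/M,\qquad e=-(r^2-2Mr+Q^2+as),\qquad \ell=r^2(s-a),\\
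H=-r^2(r^2-3Mr+2Q^2+2as),\qquad\eta=0 .
\end{gathered}
\end{equation}
On this curve $r^2e+a\ell=-r^2\Delta$ and $r^2H-\ell^2=-r^4\Delta$, from which one checks $X(r)=X'(r)=0$. Put $\kappa^2=-X''(r)/2$. Using $X=X'=0$ to eliminate $e^2+H$ from (\ref{X0}), we find
\begin{equation}\label{ko}
\kappa^2=-MrH-(3s^2-Q^2)\frac{\ell^2}{r^2},\qquad
\omega^2=-s^2H+(3s^2+Q^2)\frac{\ell^2}{r^2}.
\end{equation}
Both are polynomials in $s$. For large $s$, say $s>s_0$, they are positive and $r>r_+$.

We claim that $1,\kappa,\omega$ are linearly independent over the field $\R(s)$. First,
\[
\omega^2/r^2=(sr)^2-4as^3+3a^2s^2-2aQ^2s+a^2Q^2 .
\]
Here $sr$ is an odd cubic. A polynomial square root would have to be $\pm(sr+c)$ with $c$ constant, but $2c\,sr+c^2$ has no term in $s^2$. So $\omega^2$ is not a square. Next, for $s<0$ the factor $r^2-3Mr+2Q^2+2as$ is negative at $r=2M$ and positive for large $r$. Hence $H=0$ at some $s<0$ with $s^2>M^2$. There (\ref{ko}) gives $\kappa^2<0<\omega^2$, so neither $\kappa^2$ nor $\kappa^2\omega^2$ is a square in $\R(s)$. This proves the claim.

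Define the actions
\[
J_1=\frac1\pi\int\frac{\sqrt X}{\Delta}\,dr,\qquad J_2=\frac1\pi\int\frac{\sqrt Y}{\Xi}\,dy ,
\]
where each integral runs between the two roots that merge on (\ref{circ}). Written as contour integrals around these pairs of roots, the actions are analytic functions of $(H,\eta,e,j)$ on a connected neighbourhood ${\cal U}$ of the arc $s>s_0$. The harmonic approximation gives
\begin{equation}\label{harm}
dJ_1=\frac{dX}{2\kappa\Delta}\ \text{ on the arc},\qquad J_2=\frac{\eta}{2\omega}+O(\eta^2),
\end{equation}
where $dX$ is the differential in the parameters at fixed $r$. After shrinking ${\cal U}$, the functions $J_1,J_2,j,e$ are therefore local coordinates on it. Let $\Omega_1,\Omega_2,\Omega_3,\Omega_0$ be the corresponding partial derivatives of $\hat H$. We show that they satisfy no non-trivial linear relation with constant coefficients on any open subset of ${\cal U}$.

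Such a relation would hold on all of ${\cal U}$, and we may take its coefficients real. It then says that $Z\hat H=0$ for a vector field $Z$ such that
\[
ZJ_1=c_1,\qquad ZJ_2=c_2,\qquad Ze=c_3,\qquad Z\ell=c_4
\]
are constants. On the arc, (\ref{sep}) and (\ref{harm}) give
\[
\tfrac12Z\eta=\omega c_2,\qquad \tfrac12ZH=\frac{\kappa c_1+\omega c_2}{r^2}+r^2c_3+sc_4 .
\]
Write $\hat H=\alpha H+\beta\eta+\tilde q(e,\ell)$. Then $\frac12Z\tilde q=b_1e+b_2\ell$ with constant $b_i$, and on the arc
\[
\frac{\alpha c_1\kappa+(\alpha+\beta r^2)c_2\,\omega}{r^2}+\alpha c_3r^2+\alpha c_4s+b_1e+b_2\ell=0 .
\]
By the claim, $\alpha c_1=0$ and $c_2=0$. The polynomials $s,\ e+r^2,\ r^2,\ \ell$ have degrees $1,2,4,5$, so also $\alpha c_3=\alpha c_4=b_1=b_2=0$. If $\alpha\neq0$, then $Z=0$. For this conclusion we used $Z\hat H=0$ only on the arc.

If $\alpha=0$, we have found $ZJ_2=0$ and $Z\tilde q=0$, so $Z\eta=0$ on ${\cal U}$. Hence $Z(J_2/\eta)=0$, and (\ref{harm}) gives $Z\omega^2=0$ on $\eta=0$. But $\omega^2$ is itself of the form (\ref{dual}), with $\alpha=-a^2\ne0$. So again $Z=0$.

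{\sl Step 3. Every Killing tensor $F$ is a polynomial in $e,j,H,C$.}

Take a small ball in ${\cal U}$ on which $J_1,J_2>0$. The corresponding bound motions fill an open set ${\cal O}\subset T^*{\cal D}$, fibred by level sets $T^3\times\R$. By the action-angle theorem (see \cite{HF} for this non-compact form), the flows of $J_1,J_2,j$ define an action of $T^3$. Together with time translation, this action is transitive on each level set.

Let $F_k$, $k\in\mathbb{Z}^3$, be the Fourier components of $F$. The equation $\{\hat H,F\}=0$ becomes
\[
(i\,k\cdot\Omega+\Omega_0\partial_t)F_k=0,\qquad k\cdot\Omega=k_1\Omega_1+k_2\Omega_2+k_3\Omega_3 .
\]
The operator $\partial_t$ acts on the finite-dimensional space of Killing tensors of rank $d$. So there is a non-zero polynomial $\chi$ with $\chi(\partial_t)F_k=0$ for all $k$. By Step 2, $\Omega_0\ne0$ on a dense open set. Wherever also $F_k\neq0$, the ratio $-i\,k\cdot\Omega/\Omega_0$ is a root of $\chi$, hence locally constant. Step 2 then forces $k=0$. Thus $F=F_0$ and $\partial_tF=0$, so $F$ is constant on each level set in ${\cal O}$.

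Fix a point $P$ under ${\cal O}$. Changing the sign of $p_r$ or of $p_y$ preserves the level sets. So at $P$ the polynomial $F$ depends only on $p_r^2,p_y^2,e,j$, and by (\ref{sep}) it equals there a polynomial $\Psi(e,j,H,C)$. The map $p\mapsto(e,j,H,C)$ on $T^*_P{\cal D}$ is a local diffeomorphism where $p_rp_y\ne0$. Hence the four integrals are algebraically independent, and $F=\Psi(e,j,H,C)$ on an open subset of ${\cal O}$. By analyticity this holds everywhere.
\fin

The number of independent Killing tensors of rank $d$ is thus the coefficient of $z^d$ in
\[
(1-z)^{-2}(1-z^2)^{-2}=1+2z+5z^2+8z^3+14z^4+\dots
\]
The values $2,5,8,14$ agree with those computed in \cite{V} for the extreme Kerr metric.

\stmt{Proposition 5}
{\it No dual of $g$ has a non-zero Killing--Yano tensor of rank three, even locally. A dual has a non-zero Killing--Yano tensor of rank two only if it is a constant multiple of $g$, and this tensor is then unique up to a factor.}

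\pf
Let $G$ be the part of $\hat H$ which is quadratic in $(e,\ell)$:
\[
G=-\frac{A(r^2e+a\ell)^2}{\rho^2\Delta}+\frac{B(a\ell-y^2e)^2}{\rho^2\Xi}+q(e,\ell).
\]
For a fixed $(e,\ell)\in\mathbb{C}^2$ we have
\begin{equation}\label{null}
G(e,\ell)\ \text{is independent of }(r,y)\quad\Longrightarrow\quad e=\ell=0 .
\end{equation}
Indeed, the absence of poles at $r=r_+$ and $y=a$ requires $r_+^2e+a\ell=0$ and $\ell=ae$.

In the coordinates $(t,\varphi,r,y)$ the metric $\hat g$ is rational. The connection in (P) is therefore holomorphic outside an algebraic hypersurface of $\mathbb{C}^4$. The complement of this hypersurface is connected, so the dimension of the space of local Killing--Yano tensors is the same at all its points. Now
\[
\rho^4\det\hat g^{\mu\nu}=A^2B^2\Big(-a^2+\frac{\Xi}{B}w_1+\frac{\Delta}{A}w_2+\frac{\Xi\Delta}{AB}w_3\Big),
\]
with $w_i$ bounded near $(r,y)=(r_+,a)$. Since $A(y)$ and $B(r)$ do not both vanish there, we can make both $\Xi/B$ and $\Delta/A$ small by moving first one variable and then the other towards this point. We may thus work in a small region where $\hat g$ is Lorentzian, up to an overall sign.

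Let $f$ be a Killing--Yano tensor of $\hat g$. Then $*f$ is closed, and the square $F$ of $f$ is a Killing tensor of rank two. By Proposition 4, $F$ has the form (\ref{dual}) with some constants $\alpha_1,\beta_1$ and corresponding functions $A_1,B_1$. Relative to $\hat g$, it has the eigenvalue $\lambda_1=A_1/A$ on $\partial_r$ and $\lambda_2=B_1/B$ on $\partial_y$. There are two cases.

{\sl Case I}: $(\alpha_1,\beta_1)=\lambda_0(\alpha,\beta)$. Then $F=\lambda_0\hat H+q_0(e,\ell)$.

{\sl Case II}: the two pairs are independent. Then $\lambda_1\ne\lambda_2$, and the span of $F$ and $\hat H$ has a basis $C+q_1$, $H+q_2$. At each point, up to non-zero factors,
\begin{equation}\label{two}
F-\lambda_2\hat H\ \propto\ U+r^2q_2-q_1,\qquad F-\lambda_1\hat H\ \propto\ V+y^2q_2+q_1 .
\end{equation}

Suppose $f=*\xi$ has rank three. Up to a constant factor, $F=|\xi|^2\hat H-(\xi^\mu p_\mu)^2$, so $F-|\xi|^2\hat H$ has rank at most one. In Case II, one of the forms (\ref{two}) would then have no $(e,\ell)$ part, which its pole forbids. In Case I, $|\xi|^2=\lambda_0$ and $\xi$ is a constant combination of $\partial_t$ and $\partial_\varphi$. Its one-form is closed, so it is a constant combination of $dt$ and $d\varphi$. Since its length is constant, (\ref{null}) gives $\xi=0$.

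Suppose now that $f$ has rank two. Then the characteristic polynomial of $F=-f^2$ is a perfect square. In Case I, $\det(q_0-\nu G)$ must have a double root $\nu$. For binary quadratic forms this means that $q_0$ and $G$ have a common complex null vector. A non-zero $q_0$ has at most two null lines, and they are constant, so (\ref{null}) forces $q_0=0$. Then $f^2$ is pure trace, that is, the Maxwell stress tensor of $f$ vanishes. In Lorentzian signature this gives $f=0$.

In Case II, $\lambda_1$ and $\lambda_2$ are double eigenvalues. Their generalized eigenspaces are orthogonal non-degenerate planes preserved by $f$, and on each of them $f$ is $\pm|\lambda_i|^{1/2}$ times the area form. In particular the first form in (\ref{two}) has rank two, so its $(e,\ell)$ part is degenerate. With $b=r^2q_2-q_1$, this says
\[
\Delta\det b=b(a,-r^2).
\]
Both $\det b$ and $b(a,-r^2)$ are even in $r$, while $\Delta$ has the odd part $-2Mr$. So both vanish, and $b=h(r)(r^2e+a\ell)^2$ for some function $h$. The coefficients of $b$ are affine in $r^2$, so both $h$ and $r^4h$ are affine in $r^2$, and $h=0$. Hence $q_1=q_2=0$, and therefore $q=0$.

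The two planes are now those of $U$ and $V$, on which $\hat g$ equals $g/A$ and $g/B$. Thus
\[
*f=\frac{\mu_2(r)}{A}\,dr\wedge\Big(dt-\frac{\Xi}{a}\,d\varphi\Big)
+\frac{\mu_1(y)}{B}\,dy\wedge\Big(dt-\frac{r^2+a^2}{a}\,d\varphi\Big),
\]
with $\mu_i^2=|\lambda_i|$. The two components of $d{*f}=0$ are equivalent to
\[
\alpha E=\beta E=0,\qquad E=\frac{y\mu_2}{A^2}+\frac{r\mu_1}{B^2}.
\]
So $\mu_2B^2/r=-\mu_1A^2/y$, and both sides equal a constant $c$. Squaring gives
\[
(\alpha_1+\beta_1r^2)(\alpha+\beta r^2)^3=\pm c^2r^2 .
\]
Since $(\alpha_1,\beta_1)\neq(0,0)$, comparing degrees gives $\beta=0$. Thus $\hat H=\alpha H$, and $f$ is determined by $c$. It is a multiple of the known Penrose--Floyd tensor (see \cite{RH}).
\fin

\subsection{Sharpness of the general results}

1. {\sl The union of the sets $\Sigma_d$ can be dense.} On $S^2\times S^2\times S^1$, let $L,L'$ be the two angular momenta and $p$ the momentum along the circle. Put
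\[
H=|L|^2+|L'|^2+p^2+pL_3,\qquad K=pL_3' .
\]
These commute, and $I=(-\sqrt3,\sqrt3)$. For $\tau=\pm k/l$ with positive integers $k,l$, the function $(L_1\pm iL_2)^k(L_1'-iL_2')^l$ commutes with $H_\tau$ but not with $K$. Taking real parts, we see that every non-zero rational point of $I$ lies in some $\Sigma_d$.

2. {\sl Proposition 1 needs compactness.} On the plane, every Hamiltonian $p_1^2+(1+\tau)p_2^2$ has a rotational Killing vector which the others lack.

3. {\sl Positive Einstein metrics can be non-trivially dual.} On the unit sphere $S^7$, let $\xi_1,\xi_2,\xi_3$ be the momenta of the standard unit Killing fields along the fibres of $S^7\to S^4$. The dual $H+4\sum\xi_i^2$ multiplies the fibre metric by $1/5$. This is Jensen's Einstein metric \cite{J}, whose sectional curvature is not constant.

4. {\sl In Proposition 3(c), completeness cannot replace compactness.} The Hamiltonian
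\[
\hat H=p_x^2+p_y^2+(p_z+xp_y-yp_x)^2
\]
is a polynomial in the Killing vectors of Euclidean space, and it is not parallel. Its metric is
\[
(dx+y\,dz)^2+(dy-x\,dz)^2+dz^2=\big|d\big(e^{-iz}(x+iy)\big)\big|^2+dz^2 ,
\]
which is flat and complete. Adding $-dt^2$ to both metrics gives a non-trivial dual pair of Minkowski metrics. Similarly, the hyperbolic plane $H=y^2(p_x^2+p_y^2)$ has the non-trivial dual $p_x^2+(xp_x+yp_y)^2$, which is the hyperbolic plane in the coordinates $(x/y,1/y)$. Both pairs come from the classical fact that left- and right-invariant Hamiltonians on a Lie group commute.

\section{Conclusions}

On a compact Riemannian manifold, dual metrics share their symmetries as a rule. In each rank, only isolated members of a pencil have Killing tensors which the other members lack. The concavity formula (\ref{conc}) shows that on such a manifold Einstein metrics can be non-trivially dual only when their constants are positive, and this case occurs.

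For the Kerr--Newman black hole there are no exceptional duals. Every dual has the algebra of Killing tensors $\R[e,j,H,C]$, while the Killing--Yano tensor singles out the Kerr--Newman metric, up to scale, among all its duals.

We have not decided whether $\Sigma_d$ is finite on every compact manifold.

\begin{thebibliography}{99}
\bibitem{RH} R.H. Rietdijk and J.W. van Holten, Nucl. Phys. B472 (1996) 427, hep-th/9511166.
\bibitem{B} D. Baleanu, {\it Symmetries of the dual metrics}, gr-qc/9805053.
\bibitem{BC} D. Baleanu and S. Codoban, {\it Symmetries of Taub-NUT dual metrics}, gr-qc/9807043.
\bibitem{Hi} F. Hinterleitner, Ann. Phys. 271 (1999) 23.
\bibitem{BB} D. Baleanu and S. Ba\c{s}kal, {\it Dual metrics for a class of radiative spacetimes}, gr-qc/0012096.
\bibitem{V} A. Vollmer, {\it Killing tensors in stationary and axially symmetric space-times}, arXiv:1602.08968.
\bibitem{MNN} V. Matveev, A.K. Nguyen and Y. Nikolayevsky, {\it Quadratic Killing tensors on classical Lie groups are decomposable}, arXiv:2607.04208.
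\bibitem{W} T. Wolf, {\it Structural equations for Killing tensors of arbitrary rank}, Comput. Phys. Commun. 115 (1998) 316.
\bibitem{S} U. Semmelmann, {\it Conformal Killing forms on Riemannian manifolds}, Math. Z. 245 (2003) 503.
\bibitem{KN} S. Kobayashi and K. Nomizu, {\it Foundations of Differential Geometry}, vol. I, Interscience, 1963, Chapter II, Section 10.
\bibitem{PS} C. Pugh and M. Shub, {\it Ergodic elements of ergodic actions}, Compositio Math. 23 (1971) 115.
\bibitem{P} G. Perelman, {\it The entropy formula for the Ricci flow and its geometric applications}, math/0211159.
\bibitem{Pa} N. Pali, {\it The total second variation of Perelman's ${\cal W}$-functional}, arXiv:1201.0969.
\bibitem{HMS} K. Heil, A. Moroianu and U. Semmelmann, {\it Killing and conformal Killing tensors}, arXiv:1512.03734.
\bibitem{C} B. Carter, Phys. Rev. 174 (1968) 1559.
\bibitem{BPT} J.M. Bardeen, W.H. Press and S.A. Teukolsky, Astrophys. J. 178 (1972) 347.
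\bibitem{DK} N. Dadhich and P.P. Kale, J. Math. Phys. 18 (1977) 1727.
\bibitem{HF} T. Hinderer and \'E.\'E. Flanagan, Phys. Rev. D78 (2008) 064028, arXiv:0805.3337.
\bibitem{J} G.R. Jensen, {\it Einstein metrics on principal fibre bundles}, J. Differential Geom. 8 (1973) 599.
\end{thebibliography}

\end{document}
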